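# The exact complexity of the intuitionistic modal logics FIK and IK

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balbiani, Gao, Gencer and Olivetti introduced the logic FIK and proved that it is decidable and has the finite model property. Gao and Olivetti recently gave an EXPSPACE upper bound. We prove that every non-theorem of FIK with $n$ connectives has a countermodel with at most $4^n$ worlds, and that FIK is coNEXPTIME-complete. We also prove that the logic IK, obtained by adding backward confluence, is TOWER-complete. This confirms the conjecture that IK is non-elementary.

## 1. Introduction

Formulas are built from atoms, $\bot$ and $\top$ by $\wedge,\vee,\to,\Box,\Diamond$, and $\neg A$ means $A\to\bot$. A *model* $(W,\le,R,V)$ has a preorder $\le$, a relation $R$ and a $\le$-monotone valuation $V$. It must satisfy *forward confluence*:

**(FC)** If $x\le x'$ and $xRy$, then $x'Ry'$ for some $y'\ge y$.

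The propositional connectives have their usual Kripke semantics, and

- $x\Vdash\Box A$ iff $y\Vdash A$ whenever $x\le x'Ry$;
- $x\Vdash\Diamond A$ iff $y\Vdash A$ for some $y$ with $xRy$.

Forcing persists along $\le$. The logic **FIK** [1] is the set of formulas valid in all models. Fischer Servi's logic **IK** [6, 14] is the set of formulas valid in all models that also satisfy *backward confluence*:

**(BC)** If $xRy\le y'$, then $x'Ry'$ for some $x'\ge x$.

### Previous results

Balbiani, Gao, Gencer and Olivetti [1] axiomatized FIK and proved decidability and the finite model property, with no bound on complexity or countermodel size. The best previous upper bound is EXPSPACE, due to Gao and Olivetti [7].

IK is decidable and has the finite model property [14, 9], but no elementary bound was known. The paper [7] records the conjecture that IK is non-elementary, and lists lower bounds for both FIK and IK as open. Both logics inherit PSPACE-hardness from intuitionistic logic [15].

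### New results

**Theorem A.**

1. If $\varphi\notin\mathrm{FIK}$ has $n$ occurrences of $\to,\Box,\Diamond$, then $\varphi$ has a countermodel with at most $4^n$ worlds. This is optimal up to the base of the exponential.
2. FIK is coNEXPTIME-complete.
3. For each fixed $c$, FIK is PSPACE-complete on the formulas whose diamonds occur at no more than $c$ different modal depths. This covers the $\Diamond$-free fragment and every fragment of bounded modal depth.

The lower bound holds for a whole interval of logics. Let CK+DP be intuitionistic logic with necessitation and the schemes
$$\Box(A\to B)\to(\Box A\to\Box B),\qquad \Box(A\to B)\to(\Diamond A\to\Diamond B),\qquad \Diamond(A\vee B)\to\Diamond A\vee\Diamond B.$$
Let $L_\times$ be the logic of the frames $P\times P'$, where $P,P'$ are finite posets, $\le$ moves up in the first coordinate only, and $R$ moves up (reflexively) in the second only.

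**Theorem B.** Every set $L$ with $\mathrm{CK{+}DP}\subseteq L\subseteq L_\times$ is coNEXPTIME-hard.

This interval contains FIK, IK, IS4 and the logic LIK of [2].

TOWER is the class of problems solvable in time bounded by a tower of exponentials of elementary height. Completeness for it refers to elementary reductions [13].

**Theorem C.** IK is TOWER-complete. In particular, it is not elementary.

The new part of Theorem C is the lower bound. Theorems A and C together show, with no complexity assumption, that IK is strictly harder than FIK.

The proofs are semantic and do not use the calculi of [1, 7]. Selecting maximal points goes back to Fine [5]. Theorem B uses Ladner's binary trees [11], as do Marx's lower bounds for product logics [12]. Theorem C uses Stockmeyer's nested counters [16], which were applied to classical product logics in [8]. The additional difficulty here is that all formulas persist and domains can grow.

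## 2. Labelled frames

Fix a formula $\varphi$ of modal depth $d$ with $n$ occurrences of $\to,\Box,\Diamond$. Let $\Sigma_k$ be the set of formulas that have an occurrence in $\varphi$ within the scope of exactly $k$ modal operators. For a world $x$ of a model, put
$$t_k(x)=\{A\in\Sigma_k: x\Vdash A\}.$$

A *demand* is a formula $A\to B$ or $\Box B$. A *modal formula* is a formula $\Box B$ or $\Diamond B$. Let $\Sigma_k$ contain $p_k$ demands and $m_k$ modal formulas. Then $\sum p_k\le n$ and $\sum m_k\le n$.

Consider a frame satisfying (FC) in which every node $a$ has a *level* $k\le d$ and a *label* $t(a)\subseteq\Sigma_k$. The node $a$ *locally refutes* $A\to B$ if $A\in t(a)$ and $B\notin t(a)$. It locally refutes $\Box B$ if $B\notin t(b)$ for some $b$ with $aRb$. We use the same term for worlds of a model, with forcing in place of labels.

The frame is a *labelled frame* if the following hold for every node $a$ of level $k$. In (L2) and (L3), only formulas of $\Sigma_k$ are considered at $a$.

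- **(L1)** If $a\le a'$, then $a'$ has level $k$ and $t(a)\subseteq t(a')$. If $aRb$, then $b$ has level $k+1$.
- **(L2)** The label $t(a)$ obeys the classical truth conditions for $\top,\bot,\wedge,\vee$ and is closed under modus ponens. If $\Box B\in t(a)$ and $aRb$, then $B\in t(b)$. Also, $\Diamond B\in t(a)$ iff $B\in t(b)$ for some $b$ with $aRb$.
- **(L3)** Every demand not in $t(a)$ is locally refuted by some $a'\ge a$.

**Lemma 1.** In a labelled frame, let each node force the atoms in its label. If $a$ has level $k$ and $A\in\Sigma_k$, then $a\Vdash A$ iff $A\in t(a)$.

*Proof.* The valuation is monotone by (L1). Use induction on $A$. The cases $\top,\bot,\wedge,\vee,\Diamond$ follow from (L2). A demand in $t(a)$ belongs to $t(a')$ for all $a'\ge a$, so it is forced at $a$ by (L2). A demand not in $t(a)$ is not forced at $a$ by (L3). ∎

## 3. Small countermodels for FIK

Fix a model with a world $x_0\nVdash\varphi$. We select finite $R$-trees from it and link them by embeddings.

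### 3.1 Trees

Write $xR_ky$ if there is $x^-\le x$ with $t_k(x^-)=t_k(x)$ and $x^-Ry$. This relation lets a world keep old successors as long as its type does not change. Clearly $R\subseteq R_k$. If $xR_ky$, then:

1. if $x\le x'$, then $x'Ry'$ for some $y'\ge y$, by (FC) applied to $x^-$;
2. if $x\le x'$ and $t_k(x')=t_k(x)$, then $x'R_ky$;
3. if $\Box B\in t_k(x)$ then $y\Vdash B$, and if $y\Vdash B$ then $x\Vdash\Diamond B$.

Let $F\in\Sigma_k$ be a demand. At level $k$, a world $x$ is *$F$-final* if $x\nVdash F$ and every $x'\ge x$ with $x'\nVdash F$ has $t_k(x')=t_k(x)$. An *$F$-witness* is an $F$-final world that locally refutes $F$.

Every $x\nVdash F$ lies below an $F$-witness. Indeed, among the worlds above $x$ that locally refute $F$, choose one with maximal $t_k$. It is $F$-final because every world not forcing $F$ lies below a world that locally refutes $F$.

We consider finite trees whose root has level $k$, in which children are one level deeper than their parents, and in which each node $a$ is assigned a world $h(a)$. A node $a$ of level $j$ has label $t(a)=t_j(h(a))$, and its $R$-successors are its children. A demand $F\in\Sigma_j$ is *settled* at $a$ if

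- $F\in t(a)$, or
- $a$ locally refutes $F$ and $h(a)$ is $F$-final.

Otherwise $F$ is *pending* at $a$. Such a tree is a *$k$-tree* if every node $a$, of level $j$, satisfies the following.

- **(T1)** The children of $a$ are tagged by distinct modal formulas of $\Sigma_j$, and $h(a)R_jh(b)$ for every child $b$.
- **(T2)** There is a child tagged $\Diamond B$ iff $\Diamond B\in t(a)$. This child has $B$ in its label.
- **(T3)** If there is a child tagged $\Box B$, then $a$ is the root and $\Box B$ is settled at $a$.

By property 3 and (T2), every $k$-tree satisfies (L2). The subtree $T_a$ of $T$ at a node $a$ of level $j$ is a $j$-tree. An *embedding* of $k$-trees is a map $e$ that preserves the root, the child relation and the tags, and satisfies $h(a)\le h(e(a))$ for all $a$.

**Lemma 2.**

(a) For $k\le d$, every world is assigned to the root of some $k$-tree without box tags.

(b) Let $T$ be a $k$-tree with root $r$, and let $x\ge h(r)$. Then $T$ embeds in a $k$-tree with root $r'$ such that $h(r')=x$, there are no new box tags, and every demand settled at $r$ is settled at $r'$.

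(c) If moreover $F$ is pending at $r$ and $x$ is an $F$-witness, we can also make $F$ settled at $r'$, allowing one new box tag.

*Proof.* (a) Use downward induction on $k$, attaching a witnessing subtree for each true diamond in $\Sigma_k$.

(b) Again use downward induction on $k$. If $t_k(x)=t(r)$, copy $T$ and change only the world assigned to the root. Property 2 preserves (T1).

Otherwise, for each child $b$ of $r$, property 1 gives $y\ge h(b)$ with $xRy$. Apply the induction hypothesis to $T_b$ and $y$. Old diamond witnesses remain witnesses by persistence. Use (a) to add a child for each diamond in $t_k(x)\setminus t(r)$.

Let $G$ be settled at $r$. If $x\Vdash G$, then $G$ is settled at $r'$. Otherwise $h(r)$ is $G$-final, so $t_k(x)=t(r)$ and $x$ is $G$-final too. In this case we copied $T$ with the same labels, so $r'$ locally refutes $G$. Thus $G$ stays settled, which also gives (T3).

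(c) If $F$ is an implication, the tree from (b) works. If $F=\Box B$, then by (T3) the root has no child tagged $F$. Choose $y\nVdash B$ with $xRy$, and use (a) to attach a subtree for $y$ with tag $F$. Adding a child does not unsettle any demand. ∎

### 3.2 Proof of Theorem A(1)

Start with a $0$-tree for $x_0$. Process every node of every tree that is produced, as follows.

Let $a$ be a node of a tree $T$, and let $P(a)$ be its set of pending demands. For each $F\in P(a)$ choose an $F$-witness $x_F\ge h(a)$. Choose an inclusion-minimal $Q\subseteq P(a)$ such that every member of $P(a)$ fails at some $x_F$ with $F\in Q$. For each $F\in Q$, apply Lemma 2(c) to $T_a$ and $x_F$. This gives a fresh tree and an embedding $e$ of $T_a$ into it. Draw an arrow from $b$ to $e(b)$ for each $b\in T_a$. Call the root of the fresh tree an *offspring* of $a$.

**Claim.** Each offspring of $a$ has at most $|P(a)|-|Q|$ pending demands.

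By minimality, for each $F'\in Q$ there is $G_{F'}\in P(a)$ that fails at $x_{F'}$ and holds at $x_F$ for all other $F\in Q$. These demands are distinct. Consider the offspring for $F$. Its pending demands lie in $P(a)$. The $|Q|-1$ demands $G_{F'}$ with $F'\ne F$ are true there, hence settled. The demand $F$ is settled and false there, so it is different from all of them. This proves the claim.

Let $R$ be the child relation on the union of all the trees, and let $\le$ be the reflexive transitive closure of the arrows. If an arrow leads from $b$ to $e(b)$ and $c$ is a child of $b$, then an arrow leads from $c$ to the child $e(c)$ of $e(b)$. Hence (FC) holds. Conditions (L1) and (L2) hold by construction.

For (L3), let $F\notin t(a)$ and use induction on $|P(a)|$. If $F$ is settled, $a$ locally refutes it. Otherwise $F$ is missing from the label of some offspring, which lies above $a$ and has fewer pending demands. By Lemma 1, we have a countermodel to $\varphi$.

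It remains to count its nodes. A node with $p$ pending demands has at most $2^p$ iterated offspring, counting itself. This follows by induction from the claim, since
$$1+q\,2^{p-q}\le(1+q)2^{p-q}\le 2^p\qquad(0\le q\le p).$$

Let $X_k$ be the set of nodes of level $k$. Every node is an iterated offspring of the initial root or of a non-root node. Therefore
$$|X_0|\le2^{p_0},\qquad |X_{k+1}|\le |X_k|\,m_k\,2^{p_{k+1}}.$$
It follows that
$$\sum_k|X_k|\le 2^n\sum_k\prod_{j<k}m_j\le 2^n\prod_j(1+m_j)\le4^n.$$

As is well known, exponential size is necessary even without modalities. Consider
$$\bigwedge_{i=1}^m\Big(\neg(s_i^0\wedge s_i^1)\wedge\bigwedge_{b=0,1}\big((s_i^b\to z_i)\to z_{i-1}\big)\Big)\to z_0 .$$
This formula is refuted on the tree of binary words $\sigma$ of length at most $m$: let $s_i^b$ hold when the $i$th letter of $\sigma$ is $b$, and $z_i$ when $|\sigma|>i$. Every countermodel has, for each $\alpha\in\{0,1\}^m$, a world forcing all the $s_i^{\alpha_i}$. These $2^m$ worlds are distinct. ∎

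A countermodel can be checked in time polynomial in its size and $|\varphi|$. Hence **FIK is in coNEXPTIME**.

### 3.3 Proof of Theorem A(3)

Suppose that at most $c$ of the sets $\Sigma_k$ contain a formula $\Diamond B$. By (T3), every $k$-tree then has height at most $c+1$, and so at most $(n+1)^{c+1}$ nodes. A *position* is a tree of at most this size, with levels and labels but no assigned worlds, that satisfies (L2).

Consider the following game. Builder begins with a position whose root has level $0$ and omits $\varphi$. In each round:

- Spoiler chooses a node $a$ of the current position $T$, say of level $k$, and a demand $F\in\Sigma_k\setminus t(a)$ that $a$ does not locally refute.
- Builder must give a new position whose root has level $k$ and omits $F$. He must also give a map $e$ from $T_a$ into it that preserves the root and the child relation, with $t(b)\subseteq t(e(b))$ for all $b$.

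Builder wins if Spoiler has no move after at most $n$ rounds.

If $\varphi\notin\mathrm{FIK}$, Builder plays the trees of §3.2. Spoiler's demand is pending, so Builder can answer with the tree of an offspring. For a node $a$ of level $k$, put $\mu(a)=|P(a)|+\sum_{j>k}p_j\le n$. Within a tree, $\mu$ is largest at the root, and passing to an offspring decreases it. So Builder wins.

Conversely, given a winning strategy, take the disjoint union of the positions in all its plays, and generate $\le$ from the maps $e$. Conditions (FC), (L1) and (L2) hold as before. Condition (L3) follows by induction on the number of remaining rounds. Thus $\varphi\notin\mathrm{FIK}$.

The game is decidable in alternating polynomial time, which equals PSPACE [3]. Hardness holds already without modalities [15]. ∎

## 4. coNEXPTIME-hardness

A *tile system* consists of a finite set $\Theta$, a tile $\theta_0\in\Theta$ and relations $H_1,H_2\subseteq\Theta^2$. A *tiling* of a square is a map $f$ from its cells to $\Theta$ such that

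- the origin receives $\theta_0$;
- $f(\alpha)H_1f(\beta)$ when $\beta$ is the right neighbour of $\alpha$;
- $f(\alpha)H_2f(\beta)$ when $\beta$ is the upper neighbour of $\alpha$.

We use the standard encoding of computations by tilings [4].

**Tiling fact.** For every nondeterministic Turing machine there are a polynomial $\pi$ and a polynomial-time map from inputs $x$ to tile systems with the following property. If all computations on $x$ halt within $\tau$ steps and $N\ge\pi(|x|+\tau)$, then $x$ is accepted iff the system tiles the $N\times N$ square.

In particular, tiling the $2^m\times2^m$ square, with $m$ in unary, is NEXPTIME-hard.

Put $\ell=2m$ and identify cells with words $\alpha\in\{0,1\}^\ell$. We use atoms $a_i^b,c_i^b$ ($1\le i\le\ell$, $b\in\{0,1\}$), atoms $d_i,z_i$ ($0\le i\le\ell$), and the tiles. Write $a^\alpha=\bigwedge_i a_i^{\alpha_i}$ and $c^\alpha=\bigwedge_i c_i^{\alpha_i}$.

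There are polynomial-size $\{\wedge,\vee\}$-formulas $E_0,E_1,E_2$ with the following property. When exactly the atoms of $c^\alpha$ and $a^\beta$ are true, they say respectively that $\beta$ equals $\alpha$, is its right neighbour, and is its upper neighbour. To obtain them, write binary equality and increment in negation normal form and replace literals by atoms. By monotonicity, $c^\alpha\wedge a^\beta\to E_j$ is intuitionistically provable whenever the $j$th relation holds.

Let $H_0$ be equality on $\Theta$, and put
$$C_\theta=\bigwedge_{j=0}^2\Big(d_\ell\wedge E_j\to\bigvee\{\theta':\theta H_j\theta'\}\Big).$$
Let $\Gamma$ be the conjunction of the following formulas, for all $1\le i\le\ell$, $b\in\{0,1\}$ and $\theta\ne\theta'$:

1. $d_0$ and $\Box^{i-1}\big(d_{i-1}\to\Diamond(d_i\wedge\Box^{\ell-i}a_i^b)\big)$;
2. $\Box^\ell(d_\ell\to\bigvee\Theta)$, $\ \Box^\ell\neg(\theta\wedge\theta')$, $\ \Box^\ell(a^{0\cdots0}\to\theta_0)$ and $\neg\Diamond^\ell\bot$;
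3. $(\Box^\ell c_i^b\to z_i)\to z_{i-1}$;
4. $\bigwedge_i(\Box^\ell c_i^0\vee\Box^\ell c_i^1)\to\bigvee_\theta\Box^\ell C_\theta$.

Formulas 1 and 2 store a tile for each cell in a modal tree. Formulas 3 and 4 inspect each cell in a separate intuitionistic future. Put $\psi=\Gamma\to z_0$.

**Lemma 3.** If a tiling $f$ exists, then $\psi\notin L_\times$.

*Proof.* Let $P$ be the set of binary words of length at most $\ell$, with the prefix order. At $(\sigma,\nu)\in P\times P$ let

- $d_i$ hold iff $|\nu|=i$;
- $a_i^b$ hold iff $|\nu|\ge i$ and $\nu_i=b$;
- $\theta$ hold iff $|\nu|=\ell$ and $f(\nu)=\theta$;
- $c_i^b$ hold iff $|\sigma|\ge i$ and $\sigma_i=b$;
- $z_i$ hold iff $|\sigma|>i$.

This valuation is monotone in $\sigma$. At the pair of empty words, $z_0$ fails and formulas 1 and 2 hold. For 3, if $z_{i-1}$ fails then $|\sigma|<i$. Extending $\sigma$ to a word of length $i$ ending in $b$ makes $\Box^\ell c_i^b$ true and leaves $z_i$ false. For 4, the antecedent implies $|\sigma|=\ell$, and then $\Box^\ell C_{f(\sigma)}$ holds. ∎

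**Lemma 4.** If $\psi\notin\mathrm{CK{+}DP}$, then a tiling exists.

*Proof.* We use consistent prime theories of CK+DP and the usual extension lemma: a theory omitting $A\to B$ has a prime extension that contains $A$ and omits $B$. In CK+DP, $\Diamond^j$ distributes over $\vee$. Also, if $A\wedge B\to C$ is provable, then so are
$$\Box^jA\wedge\Box^jB\to\Box^jC\qquad\text{and}\qquad\Diamond^jA\wedge\Box^jB\to\Diamond^jC.$$

Take a prime theory $\Delta$ containing $\Gamma$ and omitting $z_0$. For every cell $\alpha$, formulas 1 give, by induction on $i$,
$$\Diamond^i\big(d_i\wedge\Box^{\ell-i}(a_1^{\alpha_1}\wedge\dots\wedge a_i^{\alpha_i})\big)\in\Delta .$$
By 2, distribution and primeness, we can choose a tile $f(\alpha)$ with
$$\Diamond^\ell\big(d_\ell\wedge a^\alpha\wedge f(\alpha)\big)\in\Delta.\tag{$*$}$$
The origin receives $\theta_0$, since otherwise 2 would put both $\Diamond^\ell\bot$ and its negation in $\Delta$.

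Fix $\alpha$. Applying 3 for $i=1,\dots,\ell$ in turn gives a prime $\Delta'\supseteq\Delta$ containing every $\Box^\ell c_i^{\alpha_i}$. By 4, it contains $\Box^\ell C_\theta$ for some $\theta$.

Suppose that $(\alpha,\beta)$ satisfies the relation expressed by $E_j$. If $\theta H_jf(\beta)$ failed, then $(*)$ for $\beta$, together with $\Box^\ell c^\alpha$, $\Box^\ell C_\theta$ and the exclusivity of tiles, would give $\Diamond^\ell\bot\in\Delta'$. This contradicts 2, so $\theta H_jf(\beta)$. The case $j=0$ gives $\theta=f(\alpha)$, and the cases $j=1,2$ then give the tiling conditions. ∎

For every $L$ between CK+DP and $L_\times$, we have shown that $\psi\notin L$ iff a tiling exists. This proves **Theorem B** and completes the proof of **Theorem A(2)**.

## 5. IK is in TOWER

We include a short quantitative proof of the known finite model property of IK. Take a countermodel to $\varphi$ that satisfies (BC). Define
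$$\tau_d(x)=(t_d(x),\varnothing),\qquad \tau_k(x)=\big(t_k(x),\{\tau_{k+1}(y):xRy\}\big)\quad(k<d).$$
Recursively, put $(s,X)\preceq(s',X')$ if $s\subseteq s'$ and every member of $X$ is $\preceq$ some member of $X'$. By (FC), $x\le x'$ implies $\tau_k(x)\preceq\tau_k(x')$.

The nodes of level $k$ are the sequences $(\tau_0(x_0),\dots,\tau_k(x_k))$ with $x_0R\cdots Rx_k$. Such a node has label $t_k(x_k)$. Let $R$ extend a sequence by one entry, and let $\le$ be componentwise $\preceq$ on sequences of equal length.

The successors of a node correspond exactly to the members of the second component of its last entry. This gives (FC) and (L2). Condition (L1) is immediate, and (BC) follows by truncating sequences.

For (L3), let a demand fail at $x_k$, and choose $y_k\ge x_k$ that locally refutes it. By (BC) there is a path $y_0R\cdots Ry_k$ with $y_i\ge x_i$ for all $i$. This path gives the required node.

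By Lemma 1 we obtain an IK-countermodel whose size is bounded by a tower of exponentials of height $O(|\varphi|)$. Exhaustive search places IK in TOWER.

## 6. IK is TOWER-hard

An *expanding structure* consists of a poset of worlds $w$ and classical Kripke models $(D_w,R_w,V_w)$ whose three components increase with $w$. It determines a model on the pairs $(w,a)$ with $a\in D_w$: put $(w,a)\le(w',a)$ when $w\le w'$, and $(w,a)R(w,a')$ when $aR_wa'$. These models satisfy (FC) and (BC). We use the known theorem that **IK is complete for them** ([14]; see also [10, §3]).

### 6.1 The formula

Put $N_0=1$ and $N_{k+1}=2^{N_k}$. A *$k$-number* is an integer $u<N_k$. We identify it with its binary word $u_0u_1\cdots$ of length $N_{k-1}$, least significant bit first. For $k=0$ the word is empty.

Fix a tile system and $m\ge2$. By reading the even and the odd bits as two coordinates, we identify the $m$-numbers with the cells of a square of side $\sqrt{N_m}$. We construct, in time polynomial in $m$ and the tile system, a formula $\chi$ such that
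$$\chi\notin\mathrm{IK}\iff\text{this square has a tiling}.\tag{$**$}$$

We need six relations $\rho$ on pairs $(u,v)$ of binary words of equal length:

- $\mathrm{eq}$: $v=u$;
- $\mathrm{succ}$: $v=u+1$;
- $\mathrm{first}$: all bits of $u$ are $0$;
- $\mathrm{last}$: all bits of $u$ are $1$;
- $\mathrm{right}$ and $\mathrm{up}$: $v$ is the right, respectively upper, neighbour of $u$.

All six are regular over the alphabet $\{0,1\}^2$. Fix one deterministic automaton $(Q,q_0,\delta)$ that recognizes each $\rho$ with a suitable accepting set $Q_\rho$. A *transition* is a triple $\lambda=(q,\varepsilon,\eta)\in Q\times\{0,1\}^2$. Put $\mathrm{src}\,\lambda=q$ and $\mathrm{tgt}\,\lambda=\delta(q,(\varepsilon,\eta))$.

A node will represent a $(k+1)$-number by having, for each $k$-number $i$, a child that represents $i$ and carries the $i$th bit. A node first grows these children and then writes their bits in order. To compare two numbers, we move to a future world where their children carry a run of the automaton. The run is checked by comparing pairs of children recursively.

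The atoms are the tiles, the transitions and the following.

| Atom | Intended meaning |
|---|---|
| $\mathsf g$ | this node has stopped growing children |
| $\mathsf b_0,\mathsf b_1$ | the bit written on this node |
| $\mathsf d$ | writing has moved past this node |
| $\mathsf e$ | this node is eligible for selection |
| $\mathsf l,\mathsf r$ | this node is selected as left or right argument |
| $\mathsf s,\mathsf t$ | a successor test or a tiling test has begun |
| $\mathsf{no}_{k,\rho}$, for $k\le m$ | the selected pair of $k$-numbers is not in $\rho$ |
| $\mathsf z_j$, for $j\le2m+3$ | a decreasing clock is below $j$ |

Write $\mathsf b=\mathsf b_0\vee\mathsf b_1$ and $\mathsf z=\mathsf z_{2m+3}$. For $0\le k\le m+1$, put
$$\forall_kA=\Box^{m+1-k}A,\qquad\exists_kA=\Diamond^{m+1-k}A,\qquad \langle A,B\rangle_k=\exists_k(\mathsf l\wedge A)\wedge\exists_k(\mathsf r\wedge B).$$
Also put
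$$\Lambda_1=\mathsf e\wedge\bigvee_{\lambda=(q,\varepsilon,\eta)}(\lambda\wedge\mathsf b_\varepsilon),\qquad \Lambda_2=\mathsf e\wedge\bigvee_{\lambda=(q,\varepsilon,\eta)}(\lambda\wedge\mathsf b_\eta).$$

Let $\chi=\Xi\to\mathsf g$, where $\Xi$ is the conjunction of the following axioms.

**Clock**, for $0\le k\le m+1$ and all $j$:

- (Z1) $\exists_k\mathsf z_j\to\mathsf z_j$ and $\mathsf z_j\to\forall_k\mathsf z_j$.
- (Z2) $\mathsf z\to\forall_k(\mathsf g\wedge\mathsf d)$.

**Growth**, for $1\le k\le m+1$:

- (G1) $\forall_k(\Box\mathsf g\to\mathsf g)$.
- (G2) $\forall_k(\mathsf g\to\Box\mathsf g\wedge\Box\Box\mathsf d)$.
- (G3) $\forall_k(\Diamond\mathsf b\to\mathsf g)$.

**Writing**, for $0\le k<m$ and $\varepsilon\in\{0,1\}$:

- (W1) $\forall_k\big((\mathsf b_\varepsilon\to\mathsf d)\to\mathsf b\vee\mathsf z\big)$.
- (W2) $\forall_k\big(\mathsf b\to((\mathsf s\wedge\mathsf l\to\mathsf z_{2k+1})\to\mathsf d)\big)$.
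- (W3) $\forall_{k+1}\big(\Diamond\mathsf s\to\Box(\mathsf b\to\mathsf e)\big)$.
- (W4) $\exists_k\mathsf s\wedge\exists_k\mathsf r\to\mathsf{no}_{k,\mathrm{succ}}$.
- (W5) $\forall_k\neg(\mathsf b_0\wedge\mathsf b_1)$.

**Selection**, for $0\le k\le m$:

- (S1) $\forall_k\big(\mathsf e\to((\mathsf l\to\mathsf z_{2k+1})\to\mathsf z_{2k+2})\big)$.
- (S2) $\forall_k\big(\mathsf e\to((\mathsf r\to\mathsf z_{2k})\to\mathsf z_{2k+1})\big)$.

**Comparison**, for $0\le k<m$, all transitions $\lambda,\lambda'$ and all $\rho$:

- (C0) $\neg\mathsf{no}_{0,\rho}$, if $q_0\in Q_\rho$.
- (C1) $\exists_{k+1}\mathsf r\to\forall_{k+1}\big((\mathsf l\to\Box\Lambda_1)\wedge(\mathsf r\to\Box\Lambda_2)\big)$.
- (C2) $\langle\lambda,\lambda'\rangle_k\to\mathsf{no}_{k,\mathrm{eq}}$, if $\lambda\ne\lambda'$.
- (C3) $\langle\lambda,\lambda'\rangle_k\to\mathsf{no}_{k,\mathrm{succ}}$, if $\mathrm{tgt}\,\lambda\ne\mathrm{src}\,\lambda'$.
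- (C4) $\langle\lambda,\lambda'\rangle_k\to\mathsf{no}_{k,\mathrm{first}}$, if $\mathrm{src}\,\lambda\ne q_0$.
- (C5) $\langle\lambda,\lambda'\rangle_k\wedge\mathsf{no}_{k+1,\rho}\to\mathsf{no}_{k,\mathrm{last}}$, if $\mathrm{tgt}\,\lambda\in Q_\rho$.

**Final test**, for all tiles $\theta,\theta'$:

- (F1) $(\mathsf t\to\mathsf z_{2m+2})\to\mathsf g$.
- (F2) $\mathsf t\to\Box(\mathsf e\wedge\bigvee\Theta)$.
- (F3) $\langle\theta,\theta'\rangle_m\to\mathsf{no}_{m,\mathrm{first}}$, if $\theta\ne\theta_0$.
- (F4) $\langle\theta,\theta'\rangle_m\to\mathsf{no}_{m,\mathrm{right}}$, if $(\theta,\theta')\notin H_1$.
- (F5) $\langle\theta,\theta'\rangle_m\to\mathsf{no}_{m,\mathrm{up}}$, if $(\theta,\theta')\notin H_2$.

### 6.2 A countermodel gives a tiling

Suppose that $\chi\notin\mathrm{IK}$. Take an expanding structure in which $(w_0,o)$ forces $\Xi$ but not $\mathsf g$. We consider only worlds above $w_0$.

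A *$k$-node* at $w$ is an element reachable from $o$ by an $R_w$-path of length $m+1-k$. Its *children* are its $R_w$-successors. By (Z1), all nodes at a world agree on each $\mathsf z_j$, so we say simply that $\mathsf z_j$ holds or fails at that world. The atoms $\mathsf{no}_{k,\rho}$ are always evaluated at $o$.

Every $0$-node *has value* $0$. A $(k+1)$-node *has value* $u$ at $w$ if, for each $i<N_k$, it has a child that has value $i$ and forces $\mathsf b_{u_i}$. A node may have no value or several. Being a $k$-node and having a given value both persist to later worlds.

We repeatedly use the following observation. If a node forces $(A\to B)\to C$ but not $C$, then at some later world it forces $A$ but not $B$. Applied to (S1) and then (S2), this gives:

**Selection principle.** Suppose that $\mathsf z_{2k+2}$ fails at $w$, and that $a,a'$ are $k$-nodes forcing $\mathsf e$, possibly equal. Then at some later world $\mathsf z_{2k}$ fails, $a$ forces $\mathsf l$, and $a'$ forces $\mathsf r$.

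**Lemma 5.** Let $k\le m$ and let $\mathsf z_{2k}$ fail at $w$. At $w$, let $a$ be a $k$-node with value $u$ that forces $\mathsf l$, and let $a'$ be a $k$-node with value $v$ that forces $\mathsf r$. If $\mathsf{no}_{k,\rho}$ holds at $w$, then $(u,v)\notin\rho$.

*Proof.* The case $k=0$ is (C0). Assume the lemma for $k$, and suppose its hypotheses hold for $k+1$.

Choose children $c_i$ of $a$ and $c'_i$ of $a'$, for $i<N_k$, that witness the values $u$ and $v$. By (C1), they all force $\mathsf e$. By (C1) and (W5), $c_i$ forces a transition $\lambda_i$ whose first bit is $u_i$, and $c'_i$ forces a transition $\lambda'_i$ whose second bit is $v_i$.

Since $\mathsf z_{2k+2}$ fails at $w$, we can select any pair of these children at some later world and apply the induction hypothesis there. Each selection starts afresh from $w$.

- Selecting $(c_i,c'_i)$ and using (C2) gives $\lambda_i=\lambda'_i$.
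- Selecting $(c_i,c_{i+1})$ and using (C3) gives $\mathrm{tgt}\,\lambda_i=\mathrm{src}\,\lambda_{i+1}$.
- Selecting $(c_0,c_0)$ and using (C4) gives $\mathrm{src}\,\lambda_0=q_0$.

So the $\lambda_i$ form the run of the automaton on $(u,v)$. Finally, select $(c_i,c_i)$ for $i=N_k-1$. Since $\mathsf{no}_{k+1,\rho}$ persists, (C5) gives $\mathrm{tgt}\,\lambda_i\notin Q_\rho$. Thus $(u,v)\notin\rho$. ∎

**Lemma 6.** Let $k\le m$, and let $a$ be a $(k+1)$-node that does not force $\mathsf g$ at $w$. Then at some later world $a$ does not force $\mathsf g$ and has children of all values $u<N_k$.

*Proof.* Use induction on $k$. Values persist, so it suffices to obtain a child of one prescribed value $u$ at a world where $a$ does not force $\mathsf g$. We can then repeat this for each $u$.

By (G1), pass to a world where $a$ has a child $a'$ that does not force $\mathsf g$. By (G2), $a$ does not force $\mathsf g$ there. This settles the case $k=0$.

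Let $k=j+1$. By the induction hypothesis, pass to a world where $a'$ does not force $\mathsf g$ and has a child $c_i$ of value $i$ for every $i<N_j$. There $\mathsf z$ fails by (Z2), and $c_0$ does not force $\mathsf b$ by (G3).

We now write the bits of $u$ in order. Suppose we have reached a world where $\mathsf z$ fails, $c_i$ does not force $\mathsf b$, and $c_h$ forces $\mathsf b_{u_h}$ for all $h<i$. By (W1), there is a later world $w'$ where $c_i$ forces $\mathsf b_{u_i}$ but not $\mathsf d$. By (Z2), $\mathsf z$ fails at $w'$.

If $i+1<N_j$, we claim that $c_{i+1}$ does not force $\mathsf b$ at $w'$. Suppose that it does. By (W2), there is a later world where $c_i$ forces $\mathsf s\wedge\mathsf l$ and $\mathsf z_{2j+1}$ fails. There $c_{i+1}$ forces $\mathsf e$ by (W3). By (S2), there is a still later world where $c_{i+1}$ forces $\mathsf r$ and $\mathsf z_{2j}$ fails. Now (W4) gives $\mathsf{no}_{j,\mathrm{succ}}$, contradicting Lemma 5. This proves the claim, so we can continue writing from $w'$.

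At the world where the last bit is written, $a'$ has value $u$, and the last $c_i$ does not force $\mathsf d$. This $c_i$ is a grandchild of $a$, so $a$ does not force $\mathsf g$, by (G2). ∎

Apply Lemma 6 to $o$. We reach a world where $o$ does not force $\mathsf g$ and has a child $c_u$ of each value $u<N_m$. By (F1), pass to a world where $o$ forces $\mathsf t$ and $\mathsf z_{2m+2}$ fails. By (F2), each $c_u$ forces $\mathsf e$ and some tile $f(u)$.

If $f$ violated a tiling condition, we could select the offending pair of children, taking $(c_0,c_0)$ for the origin condition. One of (F3)–(F5) would then contradict Lemma 5. Hence $f$ is a tiling.

### 6.3 A tiling gives a countermodel

Let $f$ be a tiling. The worlds of our expanding structure will be finite trees labelled by sets of atoms. Each is a prefix-closed set of sequences of natural numbers of length at most $m+1$, and $R_w$ is its child relation. A sequence of length $m+1-k$ has *height* $k$. Worlds are ordered by inclusion of nodes and labels. They are of two kinds.

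**Growth trees.** These use only $\mathsf g$ and the *marks* $\mathsf b_0,\mathsf b_1,\mathsf d$. We define three possible states of a node $a$ of height $k$, by recursion on $k$. They do not depend on the marks of $a$ itself.

- *Complete with value $u<N_k$*, where $k\le m$. The node carries $\mathsf g$. If $k>0$, all its children are complete, every value $i<N_{k-1}$ occurs among them, and every child of value $i$ has exactly the marks $\mathsf b_{u_i},\mathsf d$.
- *Writing at $j<N_{k-1}$*, where $1\le k\le m$. The node carries $\mathsf g$, all its children are complete, and every value occurs among them. For some bits $u_0,\dots,u_j$, a child of value $i$ has exactly the marks $\mathsf b_{u_i},\mathsf d$ if $i<j$, only the mark $\mathsf b_{u_j}$ if $i=j$, and no marks if $i>j$.
- *Growing.* The node does not carry $\mathsf g$. Each child, if there are any, has no marks and is in one of the three states.

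A *growth tree* is a tree whose root is growing and has empty label. A complete node has a unique value, and complete nodes of all values exist.

All proper ancestors of a non-complete node are growing. By induction on height, any non-complete node of height at most $m$ can be *completed* in a larger growth tree: complete its children, add complete children for any missing values, and add the missing marks and $\mathsf g$.

**Test trees.** A test starts from a growth tree in one of two ways. Throughout the test, values refer to that growth tree.

- **Tiling test.** This requires all children of the root to be complete. Add $\mathsf t$ to the root. Add $\mathsf e$ and $f(u)$ to each child of value $u$. Set the clock to $2m+2$.
- **Successor test.** Choose a node $a$ of height $k<m$ that carries a bit but not $\mathsf d$. Add $\mathsf s$ and $\mathsf l$ to $a$. Add $\mathsf e$ to each child of $a$'s parent that carries a bit. Set the clock to $2k+1$.

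The test may continue by the following steps, each of which lowers the clock by one.

- **Left step**, at clock $2k+2$. Add $\mathsf l$ to one node of height $k$ that carries $\mathsf e$.
- **Right step**, at clock $2k+1$. Add $\mathsf r$ to one node of height $k$ that carries $\mathsf e$. Let $u,v$ be the values of the nodes of height $k$ carrying $\mathsf l,\mathsf r$. Add $\mathsf{no}_{k,\rho}$ to the root for each $\rho$ with $(u,v)\notin\rho$. To every child of value $i$ of either selected node, add $\mathsf e$ and the $i$th transition of the run on $(u,v)$.

A *test tree* is obtained by stopping a test at any stage and adding to every node $\mathsf g$, $\mathsf d$, and all $\mathsf z_j$ with $j$ greater than the clock. In particular, $\mathsf z$ holds everywhere in a test tree.

Every eligible node is complete in the underlying growth tree. At each height, at most one node carries $\mathsf l$ and at most one carries $\mathsf r$. Hence the steps are well defined. Starting or continuing a test always leads to a larger world.

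We show that the root forces $\Xi$ at every world.

**Axioms that can be checked classically.** Call a formula *positive* if it is built from atoms and $\bot$ by $\wedge,\vee,\Diamond$. A positive formula is forced at $(w,a)$ iff it is classically true at $a$ in the tree $w$.

Let $A$ be built from positive formulas by $\wedge$, $\Box$, and implications with positive antecedents. If $A$ is classically true at $a$ in all worlds above $w$, then $(w,a)\Vdash A$. This follows by induction on $A$, using persistence of positive formulas.

All axioms except (G1), (W1), (W2), (S1), (S2) and (F1) have this form. They are classically true at the root of every world:

- (Z1), (Z2), (W3), (W5), (C0), (C1) and (F2) are immediate from the construction.
- (G2) and (G3) hold in growth trees by the definition of the three states. They hold in test trees because $\mathsf g$ and $\mathsf d$ are true everywhere.
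- For (W4), a successor test starts at a node of some value $j$ whose parent is writing at $j$. All eligible nodes of that height have values at most $j$. So the selected pair is not in $\mathrm{succ}$.
- For (C2)–(C5), suppose that $\langle\lambda,\lambda'\rangle_k$ is true. Then right steps have been made at heights $k+1$ and $k$. The transitions $\lambda,\lambda'$ occupy positions $i,i'$ of the run on the selected $(k+1)$-numbers, where $i,i'$ are the selected $k$-numbers. The hypotheses of the four axioms imply, respectively, $i\ne i'$, $i'\ne i+1$, $i\ne0$ and $i\ne N_k-1$. So the right step at height $k$ added the required atom.
- (F3)–(F5) hold because $f$ is a tiling.

**The remaining axioms.** For each of these, suppose that the final consequent fails at a node, and that the guard ($\mathsf b$ or $\mathsf e$) holds if there is one. We give a larger world that refutes the inner box or implication.

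- (G1). A node without $\mathsf g$ is a growing node of a growth tree. Give it a new unlabelled child.
- (W1). Let $a$ have height below $m$ and carry neither a bit nor $\mathsf z$. The world is a growth tree. The parent of $a$ is either growing, or writing at an index below the value of $a$. In the first case, complete its children and add any missing values. In both cases, add labels so that the parent is writing at the value of $a$, with last bit $\varepsilon$. Now $a$ carries $\mathsf b_\varepsilon$ but not $\mathsf d$.
- (W2). A node with a bit but without $\mathsf d$ lies in a growth tree. Start the successor test at it. The clock is $2k+1$, so $\mathsf z_{2k+1}$ fails.
- (S1) and (S2). If a node of height $k$ carries $\mathsf e$, the world is a test tree with clock at most $2k+2$. If $\mathsf z_{2k+2}$ fails, the clock is $2k+2$, and we make a left step at this node. If $\mathsf z_{2k+1}$ fails, the clock is $2k+1$ or $2k+2$. We then make a right step at this node, preceded by a left step if necessary.
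- (F1). If the root lacks $\mathsf g$, the world is a growth tree. Complete the children of the root and start the tiling test.

The root of the one-node growth tree therefore forces $\Xi$ but not $\mathsf g$. So $\chi\notin\mathrm{IK}$, and $(**)$ is proved.

### 6.4 Proof of Theorem C

Take a problem in TOWER. Its complement is decided by a deterministic machine in time $N_{p(|x|)}$, for some elementary function $p$. Put $m=p(|x|)+|x|+c$, with $c$ a sufficiently large constant. Then $\sqrt{N_m}$ exceeds the bound in the tiling fact.

By $(**)$, the input $x$ is a positive instance of the problem iff $\chi\in\mathrm{IK}$. This reduction is elementary, so IK is TOWER-hard. With §5, it is TOWER-complete. By the time hierarchy theorem, it is not elementary. ∎
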